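\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\makeatletter
\renewcommand{\p@enumi}{\thesubsection}
\makeatother

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\RelAlg}{\mathbf{RelAlg}}
\newcommand{\SAlg}{\mathbf{SAlg}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lead}{\par\medskip}
\newcommand{\pf}{\par\medskip\emph{Proof.}\enspace}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Relative properads and modular operads]
  {Relative properads and modular operads\\
   and their simplicial localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

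\begin{abstract}
  A \emph{relative properad} is an ordinary colored properad in which
  some unary operations have been designated as weak equivalences.  We
  prove that simplicial localization \emph{identifies the homotopy
  theory of relative properads with that of simplicial properads},
  provided every operation has at least one input or output.

  The same holds for \emph{dioperads}, \emph{wheeled properads},
  \emph{cyclic operads} and \emph{modular operads}, and for every
  structure governed by a suitably closed class of connected graphs
  with legs.  This was known for categories and for operads.  If
  operations without legs are allowed, the statement is false.

  The homotopy inverse is explicit.  Its operations are nonnegative
  tensors labeled by singular simplices, and they are composed by
  means of conditional probabilities.
\end{abstract}

\maketitle

\section{Introduction}

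\subsection{Background and motivation}

\begin{enumerate}
\item Dwyer and Kan \cite{DK1} associated with every \emph{relative
    category}, that is, every category with a subcategory of weak
  equivalences, a simplicial category called its \emph{simplicial
    localization}.  Every homotopy theory arises in this way; for
  quasi-categories this is Joyal's \emph{delocalization theorem}
  \cite{S}.  Barwick and Kan \cite{BK1,BK2} proved the stronger
  statement that
  \begin{itemize}
  \item simplicial localization is an equivalence between the homotopy
    theory of relative categories and that of simplicial categories.
  \end{itemize}
\item One can also invert unary operations in a colored \emph{operad}
  \cite{BBPTY,ACP2}.  Pratali \cite{P} proved a delocalization theorem
  for $\infty$-operads, and Arakawa, Carmona and Pratali \cite{ACP1}
  deduced from it that
  \begin{itemize}
  \item localization is an equivalence between the homotopy theory of
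    relative operads and that of $\infty$-operads, or equivalently
    \cite{CM} of simplicial operads.
  \end{itemize}
\item Simplicial properads, dioperads and cyclic operads also have
  well-studied homotopy theories \cite{HRY1,CH,DCH,DH}.  One may thus
  ask whether they too, and their wheeled and modular relatives, can be
  described by ordinary structures with weak equivalences.  As far as
  we know this has been open in all these cases.

  The delocalizations in (i) and (ii) evaluate a simplex at its last
  vertex and a tree at its root.  A graph with several outputs, or
  with no direction at all, has no such preferred place.  Moreover,
  once graphs contain cycles, two operations can be composed along
  several edges at once.  So a different construction is needed.
\end{enumerate}

\subsection{The structures considered}
\label{sec:Ex}

Each of the following notions is governed by a class of connected
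graphs.
\begin{enumerate}
\item Among \emph{directed} graphs, the linear ones give
  \textbf{categories}, the rooted trees \textbf{operads} and all trees
  \textbf{dioperads}.  The graphs without directed cycles give
  \textbf{properads}, and all graphs give \textbf{wheeled properads}
  \cite{YJ}.
\item Among \emph{undirected} graphs, the trees give \textbf{cyclic
    operads} \cite{DCH}, and all graphs give \textbf{modular operads}
  (colored, unital and without genus grading, as in \cite{HRY2}).
\end{enumerate}
In each case we use only graphs with \emph{at least one leg}.  In other
words we omit the \emph{closed} operations, those with neither inputs
nor outputs.  For categories and operads this is no restriction, and
for cyclic operads it yields the positive ones of \cite{DCH}.

\lead
Our answer to the above question is as follows.

\subsection{An extension of the theorems on categories and operads}
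\label{sec:Main}

\begin{enumerate}
\item \label{Maini} For each structure in \ref{sec:Ex}, and more
  generally for each \emph{open scheme} of graphs \eqref{sec:Scheme},
  \emph{simplicial localization is an equivalence between the homotopy
    theory of the relative structures and that of the simplicial
    ones}.  In particular every simplicial properad or modular operad
  without closed operations is DK-equivalent to a localization of an
  ordinary one.
\item \label{Mainii} If closed operations are allowed, then simplicial
  localization is \emph{not even essentially surjective}.
\end{enumerate}

Together with \cite[Theorem B]{DH}, part (i) shows for instance that
relative cyclic operads model cyclic quasi-operads.  The equivalence in
(i) is one of localized $\infty$-categories, as in \cite{ACP1}.  We do
not construct a model structure on the relative side, and we do not
treat props, whose graphs may be disconnected.

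\lead
The proof of (i) has two ingredients.

\subsection{Delocalization by tensors and a one-leg criterion}
\label{sec:Tools}

Given a simplicial structure $P$ we build an ordinary one $FP$, in
which
\begin{itemize}
\item an operation is a nonnegative tensor together with a continuous
  map from the simplex of probability measures on its support to a
  space of operations of $P$, and
\item composition along a graph contracts the tensors and transports
  the measures by conditioning on the legs.
\end{itemize}
This rule treats all legs alike and makes sense for every graph with a
leg.  To see that $FP$ localizes to $P$ we prove the following
criterion \eqref{sec:Crit}:
\begin{itemize}
\item if making the spaces of operations homotopy invariant in any
  \emph{one} leg already makes them so in \emph{all} legs, then
  localizations can be compared on the spaces of operations alone.
\end{itemize}
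The criterion plays the part that a homotopy calculus of fractions
\cite{DK2} plays for categories.  Once these ingredients are in place,
the last formal step follows the pattern of \cite{BK2} and \cite{ACP1}.

\subsection{Organization of the paper}

In \S\ref{sec:Alg} we define relative algebras over a scheme of graphs
and their localizations.  In \S\ref{sec:Thm} we construct $F$, state a
\emph{delocalization lemma} about it, deduce \ref{Maini} from that
lemma and prove \ref{Mainii}.  The one-leg criterion is the subject of
\S\ref{sec:OneLeg}, and \S\ref{sec:Proof} uses it to prove the lemma.

\section{Relative algebras}
\label{sec:Alg}

We begin with a language that covers all the examples of \ref{sec:Ex}.

\subsection{Colors and graphs}
\label{sec:Graphs}

Fix a set $\Sigma$ of \textbf{sorts} with an involution.  It is either
$\{\mathrm{in},\mathrm{out}\}$ with the two elements interchanged (the
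\emph{directed} case) or a single point (the \emph{undirected} case).
A \textbf{color set} is a set $S$ with an involution $x\mapsto
x^\dagger$ and an equivariant map $S\to\Sigma$.  In the directed case
this is an ordinary set of colors, each listed once as an input and
once as an output.  A \textbf{profile} is a finite list of colors.

A \textbf{graph} will always be finite and connected.  Each of the two
ends of an edge is either attached to a vertex, and then called a
\textbf{port}, or is free, and then called a \textbf{leg}.  An edge is
\textbf{internal} if both its ends are ports.  We allow loops, multiple
edges and the \textbf{nodeless edge}, which has two legs and no vertex.
The legs, and the ports at each vertex, are linearly ordered, and
isomorphisms preserve these orders.

An \textbf{$S$-coloring} assigns a color to each oriented edge, so that
reversing the orientation applies $\dagger$.  A vertex $v$ then has a
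profile $x_v$, read with the edges pointing away from $v$.  The graph
$G$ has a profile $x_G$, read with the edges pointing toward the legs.
If for each vertex $v$ one is given a graph $H_v$ with profile $x_v$,
one can form the \textbf{substitution} $G\{H_v\}$ \cite{YJ,HRY2}.

An automorphism that fixes one end of an edge fixes the other end, and
one that fixes a port fixes all the ports at the same vertex.  Hence
\begin{enumerate}
\item \label{Rigid} \emph{a graph with at least one leg has no
    automorphism but the identity.}
\end{enumerate}

\subsection{Open schemes and their algebras}
\label{sec:Scheme}

An \textbf{open scheme} is a class $\G$ of $\Sigma$-colored graphs such
that
\begin{itemize}
\item[a)] every graph in $\G$ has at least one leg, and the nodeless
  edge is in $\G$,
\item[b)] $\G$ is closed under isomorphism, reordering, substitution
  and subdivision of an edge by a new vertex, and
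\item[c)] if $G\in\G$, then $\G$ contains the corollas with the
  profiles of $G$ and of its vertices.
\end{itemize}
The classes in \ref{sec:Ex} are open schemes.  From now on $\G$ is a
fixed open scheme, and only profiles whose corollas lie in $\G$ will be
considered.

An \textbf{algebra} $P$ consists of a color set $S$, a set $P(x)$ of
\textbf{operations} for each profile $x$, and for each $S$-colored
graph $G$ in $\G$ a composition map
\begin{displaymath}
  G\colon \prod_v P(x_v)\longrightarrow P(x_G).
\end{displaymath}
These maps are required to be invariant under isomorphism, to be the
identity for corollas whose two orders agree, and to be compatible with
substitution.  Maps of algebras may change the color set.  One defines
\textbf{simplicial} and \textbf{topological} algebras in the same way,
using compactly generated spaces for the latter.

If $x$ and $y$ are colors of the same sort, an element of
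$P(x^\dagger,y)$ is called a \textbf{morphism} $x\to y$.  The morphisms
form the \textbf{underlying category} of $P$, whose identities come
from the nodeless edge.  Interchanging the two legs turns $u\colon x\to
y$ into $u^\dagger\colon y^\dagger\to x^\dagger$.  By attaching
morphisms to legs, $P(x_1,\dots,x_n)$ becomes a covariant functor of
each $x_i$.

\subsection{Simplicial algebras}
\label{sec:Simp}

A map $\varphi\colon P\to Q$ of simplicial algebras is a
\textbf{DK-equivalence} if all the maps $P(x)\to Q(\varphi x)$ are weak
homotopy equivalences and the induced functor on the homotopy
categories of the underlying categories is essentially surjective.
Morphisms that are invertible up to homotopy act on the spaces of
operations by weak homotopy equivalences.  It follows, as for
simplicial categories, that DK-equivalences have the two out of three
property.  A DK-equivalence that is the identity on colors will be
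called a \textbf{levelwise equivalence}.

The algebras with a fixed color set $S$ are the models of a many-sorted
algebraic theory.  We therefore have the following standard facts
(\cite[II.4]{Q}, \cite[5.5.8--5.5.9]{HTT}).
\begin{enumerate}
\item The simplicial algebras with color set $S$ form a simplicial
  model category, whose weak equivalences and fibrations are defined
  levelwise.  We write $\A_S$ for its $\infty$-category and $\Map$ for
  derived mapping spaces.
\item \label{Real} The forgetful functor from $\A_S$ to
  \textbf{collections}, that is, families of spaces indexed by the
  profiles, is conservative, preserves geometric realizations and has
  a left adjoint $\Free$.  Every object of $\A_S$ is a geometric
  realization of free ones.
\end{enumerate}

\subsection{Relative algebras and their localizations}
\label{sec:Loc}

A \textbf{relative simplicial algebra} is a pair $(P,W)$, where $P$ is
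a simplicial algebra and $W$ is a subcategory of the category of
$0$-dimensional morphisms that contains all the colors and is closed
under $\dagger$.  The maps in $W$ are called \textbf{weak
equivalences}.  If $P$ is an ordinary algebra we speak of a
\textbf{relative algebra}.  The smallest choice of $W$ is denoted by
$1$.

Let $\Map^W(P,R)\subset\Map(P,R)$ consist of the components of those
maps that \emph{invert} $W$, meaning that they send it to isomorphisms
in the homotopy category.  A map $P\to Q$ in $\A_S$ is a
\textbf{localization at $W$} if it induces equivalences
\begin{displaymath}
  \Map(Q,R)\simeq \Map^W(P,R)\qquad\text{for all } R\in\A_S .
\end{displaymath}

Localizations can be chosen functorially, as follows.  Let $P^c\to P$
be the diagonal of the standard free resolution, so that
$P^c_k=\Free^{k+1}P_k$.  This is a cofibrant replacement.  It is
natural for all maps of algebras, and every $0$-simplex $w$ of $P$ has
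a canonical lift $[w]$ to it.  The \textbf{simplicial localization}
$L(P,W)$ is obtained from $P^c$ by freely adjoining, for each $w\colon
x\to y$ in $W$,
\begin{itemize}
\item two morphisms $g_w,h_w\colon y\to x$ of dimension $0$, and
\item a $1$-simplex from $g_w[w]$ to $1_x$ and one from $[w]h_w$ to
  $1_y$.
\end{itemize}
Using separate left and right inverses is a familiar device
\cite[4.3]{U}.  This defines a functor $L$ from relative simplicial
algebras to simplicial algebras, and
\begin{enumerate}
\item \label{Loci} \emph{the map $P^c\to L(P,W)$ is a localization at
    the lifts of $W$.}
\end{enumerate}
Indeed, for fibrant $R$ the restriction from $\Map(L(P,W),R)$ to
$\Map(P^c,R)$ is a Kan fibration.  Its fiber over $\psi$ is the product
over all $w$ of the homotopy fibers, over the identities, of left and
right composition with $\psi[w]$.  This product is contractible if
every $\psi[w]$ is invertible up to homotopy, and is empty otherwise.

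A map $\varphi\colon(P,W)\to(P',W')$ will be called a
\textbf{DK-equivalence} if $L\varphi$ is one.  By (i) and the Yoneda
lemma,
\begin{enumerate}
\setcounter{enumi}{1}
\item \label{Locii} \emph{if $\varphi$ is the identity on colors and
    induces equivalences $\Map^{W'}(P',R)\simeq\Map^W(P,R)$ for all
    $R$, then it is a DK-equivalence.}
\end{enumerate}

\section{An extension of the theorems on categories and operads}
\label{sec:Thm}

Let $\RelAlg$ and $\SAlg$ be the categories of relative algebras and of
simplicial algebras, with arbitrary color sets.  The precise form of
\ref{Maini} is the following.

\subsection{The main theorem}
\label{thm:Main}

\emph{For every open scheme there is a functor $F\colon\SAlg\to\RelAlg$
  which preserves DK-equivalences and for which $LF$ and $FL$ are
  connected to the identity functors by zigzags of natural
  DK-equivalences.  Consequently $L$ induces an equivalence of
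  $\infty$-categories}
\begin{displaymath}
  \RelAlg[\mathrm{DK}^{-1}]\xrightarrow{\ \sim\ }
  \SAlg[\mathrm{DK}^{-1}].
\end{displaymath}

\lead
To construct $F$ we need some elementary probability.

\subsection{Admissible tensors}
\label{sec:Tensors}

Let $\N$ be the set of positive integers and put $\br a=\{1,\dots,a\}$.
A \textbf{tensor} of format $(a_1,\dots,a_n)$ is a function $f\colon
\br{a_1}\times\dots\times\br{a_n}\to[0,\infty)$.  We call it
\textbf{admissible} if
\begin{itemize}
\item $n=2$ and the matrix $f$ has no zero row and no zero column, or
\item $n\neq2$ and all values of $f$ are positive.
\end{itemize}
Let $\Delta_f$ be the simplex of probability measures on the support of
$f$.  The admissible matrices form a category $\Mat$ with object set
$\N$, in which a map $a\to b$ has $b$ rows and $a$ columns.

Let $G$ be a graph with at least one leg.  Suppose that each edge $e$
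carries a number $a_e\in\N$ and each vertex $v$ an admissible tensor
$f_v$ of the corresponding format.  A \textbf{state} $s$ is a choice of
$s(e)\in\br{a_e}$ for all edges.  It has restrictions $s|v$ to the
ports of $v$ and $s|\partial$ to the legs.  Put
\begin{displaymath}
  \omega(s)=\prod_v f_v(s|v)
  \qquad\text{and}\qquad
  f_G(b)=\sum_{s|\partial=b}\omega(s).
\end{displaymath}
For $b$ in the support of $f_G$, draw a state with $s|\partial=b$ at
random with probability $\omega(s)/f_G(b)$, and let $r_v(b)$ be the
distribution of $s|v$.  This extends to an affine map
\begin{displaymath}
  r_v=r_v^G\colon\Delta_{f_G}\longrightarrow\Delta_{f_v}.
\end{displaymath}
Then
\begin{enumerate}
\item \label{Tensi} \emph{$f_G$ is admissible, and}
\item \label{Tensii} \emph{if $G'=G\{H_v\}$ and $f_v=f_{H_v}$ for all
    $v$, then $f_{G'}=f_G$, and $r^{G'}_u=r_u^{H_v}r_v^G$ for every
    vertex $u$ of $H_v$.}
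\end{enumerate}

\pf
If all vertices of $G$ are bivalent, then $G$ is linear, since it has a
leg.  So $f_G$ is a possibly empty product of admissible matrices.
Otherwise the bivalent vertices form disjoint chains, each of which has
at most one end at a leg.  As admissible matrices have no zero rows or
columns, any values at the legs can be extended along these chains with
all factors positive.  The remaining vertices contribute positive
factors in every state.  Thus $f_G$ is positive, which proves (i).

A state of $G'$ consists of a state $s$ of $G$ and states $t_v$ of the
$H_v$ with $t_v|\partial=s|v$, and its weight is $\prod_v\omega(t_v)$.
Summing over the $t_v$ gives $\omega(s)$.  Hence $f_{G'}=f_G$, and for
given values at the legs $s$ has the same distribution whether it is
computed in $G'$ or in $G$.  Given $s$, the state $t_v$ has probability
$\omega(t_v)/f_v(s|v)$.  This proves (ii).

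\subsection{The delocalization}
\label{sec:F}

Let $X$ be a topological algebra with color set $S$.  We define an
ordinary algebra $\Phi X$ with color set $\N\times S$, where
$(a,x)^\dagger=(a,x^\dagger)$.  An operation with profile
$((a_1,x_1),\dots,(a_n,x_n))$ is a pair $(f,p)$ consisting of
\begin{itemize}
\item an admissible tensor $f$ of format $(a_1,\dots,a_n)$, and
\item a continuous map $p\colon\Delta_f\to X(x_1,\dots,x_n)$, called
  the \textbf{label}.
\end{itemize}
The composite of operations $(f_v,p_v)$ along $G$ is $(f_G,p)$, where
\begin{displaymath}
  p(t)=G\bigl((p_v(r_vt))_v\bigr).
\end{displaymath}
The algebra axioms follow from \ref{Tensi}, \ref{Tensii} and the axioms
for $X$.

For a simplicial algebra $P$ with color set $S$ we now have four
algebras with color set $\N\times S$:
\begin{itemize}
\item the ordinary algebra $FP=\Phi|P|$,
\item the simplicial algebra $F_\bullet P$, with
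  $F_kP=\Phi(|P|^{\Delta^k})$,
\item the simplicial algebra $JP$, whose operations are the pairs
  $(f,p)$ with $f$ an admissible tensor and $p$ a simplex of
  $P(x_1,\dots,x_n)$, the two entries being composed separately, and
\item the simplicial algebra $\pi^*P$, in which the space of operations
  with profile $((a_i,x_i))_i$ is just $P(x_1,\dots,x_n)$.
\end{itemize}
They are related by natural maps
\begin{displaymath}
  FP\xrightarrow{\ \alpha\ }F_\bullet P\xleftarrow{\ \beta\ }JP
  \xrightarrow{\ \gamma\ }\pi^*P\xrightarrow{\ \delta\ }P.
\end{displaymath}
Here $\alpha$ is the inclusion of the $0$-simplices, $\beta$ regards a
simplex as a constant label, $\gamma$ forgets the tensors and $\delta$
forgets the numbers $a_i$.

If $(P,W)$ is a relative simplicial algebra, these become maps of
relative simplicial algebras.  In $FP$, $F_\bullet P$ and $JP$ the weak
equivalences are the admissible matrices with a constant label in $W$.
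In $\pi^*P$ they are the morphisms lying over $W$.  We write $F(P,W)$,
$F_\bullet(P,W)$ and so on for the results.  The functor $F$ of
\ref{thm:Main} will be $P\mapsto F(P,1)$.

\lead
The main theorem rests on the next statement, whose proof occupies
\S\ref{sec:OneLeg} and \S\ref{sec:Proof}.

\subsection{The delocalization lemma}
\label{lem:Deloc}

\emph{For every relative simplicial algebra $(P,W)$, the maps $\alpha$,
  $\beta$, $\gamma$ and $\delta$ are DK-equivalences of relative
  simplicial algebras.}

\subsection{A proof of \ref{thm:Main}}

By \ref{lem:Deloc} there is a natural zigzag of DK-equivalences
\begin{displaymath}
  LF(P,W)\longrightarrow LF_\bullet(P,W)\longleftarrow LJ(P,W)
  \longrightarrow L(P,W).
\end{displaymath}
Hence the functor $(P,W)\mapsto F(P,W)$ preserves DK-equivalences.  For
$W=1$ the zigzag continues with the levelwise equivalences
$L(P,1)\leftarrow P^c\to P$.  This connects $LF$ with the identity of
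$\SAlg$, and shows that $P\mapsto F(P,1)$ preserves DK-equivalences.

Now let $(P,W)$ be an ordinary relative algebra and put $Q=L(P,W)$.
Let $W^c$ be the category generated by the lifts $[w]$ and their duals.
By \ref{Loci} and \ref{Locii} the natural maps
\begin{displaymath}
  (P,W)\longleftarrow(P^c,W^c)\longrightarrow(Q,W^c)
  \longleftarrow(Q,1)
\end{displaymath}
are DK-equivalences.  As $|P|$ is discrete, all labels in $FP$ are
constant, so that $F(P,W)=J(P,W)$.  We thus obtain in $\RelAlg$ the
zigzag of natural DK-equivalences
\begin{displaymath}
  (P,W)\xleftarrow{\ \delta\gamma\ }F(P,W)\longleftarrow F(P^c,W^c)
  \longrightarrow F(Q,W^c)\longleftarrow F(Q,1),
\end{displaymath}
which connects the identity of $\RelAlg$ with $FL$.

\subsection{A proof of \ref{Mainii}}

Suppose that graphs without legs are admitted as well, so that an
algebra also has closed operations.  If the color set is empty, the
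only graph that can be colored is a vertex without ports.  A simplicial
algebra is then just a simplicial set.  A relative algebra is just a
set, and has no morphisms to invert, so its localization is homotopy
discrete.  DK-equivalences preserve both the emptiness of the color set
and the homotopy type of the closed operations.  Therefore the
colorless algebra whose closed operations form a circle is not
DK-equivalent to any localization.

\section{A one-leg criterion}
\label{sec:OneLeg}

In this section $D$ is an ordinary algebra with color set $S$ all of
whose operations are morphisms.  Thus $D$ is a category with a duality
$\dagger$.  We write $\widehat D$ for its $\infty$-groupoid completion,
and $\A_D$ for the $\infty$-category of objects of $\A_S$ under $D$.
Limits, colimits and coends are homotopical unless we call them strict.

\subsection{Modules}
\label{sec:Mod}

For a sort $\sigma$, let $D_\sigma\subset D$ be the full subcategory on
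the colors of that sort.  A \textbf{module} $M$ consists of a functor
\begin{displaymath}
  D_{\sigma_1}\times\dots\times D_{\sigma_n}\longrightarrow
  \text{Spaces}
\end{displaymath}
for each profile of sorts $(\sigma_1,\dots,\sigma_n)$.  No symmetric
group actions are part of this structure.  Let $\M$ be the
$\infty$-category of modules and $U\colon\A_D\to\M$ the forgetful
functor.

To present $U$ strictly, choose a cofibrant replacement $V\to D$.  All
operations of $V$ are again morphisms.  The simplicial algebras under
$V$ present $\A_D$.  The simplicial functors on products of the
$V_\sigma$, with the projective model structure, present $\M$
\cite[4.2.4.4]{HTT}.  The strict forgetful functor is right Quillen, so
$U$ has a left adjoint $T$.

By \ref{Real}, $U$ is conservative and preserves geometric
realizations.  The monadicity theorem \cite[4.7.3.5 and 4.7.2.7]{HA}
therefore shows that
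\begin{enumerate}
\item \label{Bar} \emph{every $P\in\A_D$ is, naturally in $P$, the
    geometric realization of a simplicial object with terms
    $T(UT)^kUP$.}
\end{enumerate}

\subsection{The free algebra on a module}
\label{sec:Free}

Let $M$ be a module, $G$ a graph in $\G$, and $y$ a coloring of its
legs.  If $G$ has vertices, put
\begin{displaymath}
  M[G](y)=\int^{(x_e)}\prod_v M(x_v).
\end{displaymath}
The coend has one variable $x_e$ for each internal edge $e$.  This
variable appears as $x_e$ at one end of $e$ and as $x_e^\dagger$ at the
other.  For the nodeless edge put $M[G](y_1,y_2)=D(y_1^\dagger,y_2)$,
the set of morphisms $y_1^\dagger\to y_2$.  Then \emph{there is a
natural equivalence}
\begin{displaymath}
  UTM(y)\simeq\coprod_G M[G](y),
\end{displaymath}
\emph{where $G$ runs over the isomorphism classes of graphs in $\G$
  whose legs have the sorts of $y$.}

\pf
First let $M$ be a strict module over $V$, and read the formula with
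$V$ in place of $D$ and with strict coends.  Substitution of graphs
makes the right side a simplicial algebra under $V$.  When a nodeless
edge labeled by $V$ is substituted, its label is composed with a
neighboring label or acts on a neighboring vertex.  The coend relations
say exactly that the choice of neighbor does not matter.  By
\ref{Rigid} no automorphisms of graphs have to be divided out.  A map
under $V$ from this algebra to $R$ is determined by its restriction to
the corollas, and that restriction can be any module map $M\to UR$.  So
the formula describes the strict left adjoint.

Now let $M$ be projectively cofibrant.  Then the external product of
the factors $M(x_v)$ is projectively cofibrant as a functor of the
colors of all the ports.  The strict $M[G](y)$ is its colimit weighted
by a product of hom functors of $V$, one for each edge.  It therefore
computes the homotopy coend.

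\subsection{The one-leg property}
\label{sec:OneLegProp}

A module is \textbf{local} if every morphism of $D$ acts by an
equivalence in every variable.  Let $\lambda$ be the reflection onto
the local modules, and call a map a \textbf{$\lambda$-equivalence} if
$\lambda$ turns it into an equivalence.  On functors of $n$ variables
we have $\lambda=\lambda_1\cdots\lambda_n$, where
\begin{displaymath}
  \lambda_iM(\dots,y,\dots)=
  \int^{x}\widehat D(x,y)\times M(\dots,x,\dots)
\end{displaymath}
is the reflection onto the functors that are local in the $i$th
variable.

We say that $M$ has the \textbf{one-leg property} if $\lambda_iM$ is
local for every profile of sorts and every $i$.  Equivalently, all the
maps $\lambda_iM\to\lambda M$ are equivalences.  Local modules have
this property.  Moreover,
\begin{enumerate}
\item \label{OneLegi} \emph{if $M$ has the one-leg property, then so
    has $UTM$, and the map $UTM\to UT\lambda M$ is a
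    $\lambda$-equivalence.}
\end{enumerate}

\pf
We treat the summands in \ref{sec:Free} one at a time.  The summand of
the nodeless edge does not depend on $M$.  Applying either $\lambda_i$
to it gives $\widehat D(y_1^\dagger,y_2)$, which is local.

Now let $G$ have vertices and let $\ell$ be any one of its legs.  Each
leg variable of $(\lambda M)[G]$ occurs in a local factor, so $(\lambda
M)[G]$ is local.  It is thus enough to show that the map
\begin{displaymath}
  \lambda_\ell\bigl(M[G]\bigr)\longrightarrow(\lambda M)[G]
\end{displaymath}
is an equivalence.

As $G$ is connected, we can list its vertices as $v_1,\dots,v_k$ so
that $v_1$ carries $\ell$ and each later $v_j$ is joined by an edge
$e_j$ to an earlier vertex.  Let $N_j$ be the coend formed with
$\lambda M$ at $v_1,\dots,v_j$ and with $M$ at the other vertices.
Thus $N_0=M[G]$ and $N_k=(\lambda M)[G]$.

The variable $\ell$ occurs only in the factor at $v_1$.  By the formula
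for $\lambda_\ell$ it can be applied to that factor, so the one-leg
property gives $\lambda_\ell N_0\simeq N_1$.

For $j>1$, compute $N_{j-1}$ by integrating first over the variable $x$
of $e_j$.  Suppressing the other variables, this inner coend is
\begin{displaymath}
  \int^x Z(x^\dagger)\times M(x),
\end{displaymath}
where $Z$ is the local factor at the earlier vertex and $x$ is, say,
the $i$th variable at $v_j$.  A map from this coend to a space $K$ is a
natural transformation from $M$ to the local functor
$x\mapsto\Map(Z(x^\dagger),K)$.  Hence the coend does not change when
$M$ is replaced by $\lambda_iM\simeq\lambda M$.  So $N_{j-1}\to N_j$ is
an equivalence, and the proof is complete.

\lead
An object of $\A_D$ will be called \textbf{local} if its structure map
inverts $D$.  Its underlying module is then local.

\subsection{The criterion}
\label{sec:Crit}

\begin{em}
  Let $\varphi\colon P\to Q$ be a map in $\A_D$ such that $UP$ and $UQ$
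  have the one-leg property and $U\varphi$ is a $\lambda$-equivalence.
  \begin{enumerate}
  \item \label{Criti} For every local $R\in\A_D$, the map
    $\Map_{\A_D}(Q,R)\to\Map_{\A_D}(P,R)$ is an equivalence.
  \item \label{Critii} If $\varphi$ is a map $(P,W)\to(Q,W')$ of
    relative simplicial algebras under $(D,D)$ and $W'=\varphi(W)$,
    then $\varphi$ is a DK-equivalence.
  \end{enumerate}
\end{em}

\pf
By \ref{OneLegi}, the functor $UT$ preserves the modules with the
one-leg property and the $\lambda$-equivalences between them.  So every
map $(UT)^kU\varphi$ is a $\lambda$-equivalence.  As $UR$ is local,
adjunction shows that every $T(UT)^kU\varphi$ induces an equivalence on
maps into $R$.  Part (i) now follows from \ref{Bar}.

For (ii), let $R\in\A_S$.  The map $\Map(Q,R)\to\Map(P,R)$ lies over
$\Map(D,R)$, and by (i) it is an equivalence on the fiber over each map
that inverts $D$.  A map $\psi\colon Q\to R$ inverts $W'$ exactly when
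$\psi\varphi$ inverts $W$, and it then inverts $D$.  Hence
$\Map^{W'}(Q,R)\simeq\Map^W(P,R)$, and \ref{Locii} applies.

\section{A proof of the delocalization lemma \eqref{lem:Deloc}}
\label{sec:Proof}

The proof is given in \ref{sec:End}, after three preparations.  We
\begin{itemize}
\item show in \ref{sec:Contr} that $\Mat$ and certain categories of
  tensors are contractible,
\item show in \ref{sec:Labels} that the labels behave in a homotopy
  invariant way, and
\item show in \ref{sec:Dup} that localization is compatible with
  duplicating the colors.
\end{itemize}

\subsection{Contractible categories of tensors}
\label{sec:Contr}

Fix $n\ge1$, a position $i$, and the numbers $a_j$ for $j\ne i$.  Put
$B=\prod_{j\neq i}\br{a_j}$, which is a point if $n=1$.  We regard a
tensor with $a_i=a$ as a matrix with $a$ rows and with columns indexed
by $B$.  Let $E$ be the category whose objects are all admissible
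tensors of this kind, for varying $a$.  A map $f\to f'$ in $E$ is a
matrix $w$ in $\Mat$ with $wf=f'$.  Then \emph{the nerves of $E$ and of
$\Mat$ are contractible.}

\pf
For a nonempty finite set $B$, let $\Pos_B\colon\Mat\to\mathrm{Set}$
send $a$ to the set of $a\times B$ matrices with positive entries.  We
first show that its category of elements is contractible.

Number the elements of $B$.  For $\varepsilon>0$, let $g_\varepsilon$
be the $B\times B$ matrix obtained by adding $\varepsilon$ to every
entry of the identity matrix.  It is positive and invertible, and
$g_\varepsilon^{-1}$ tends to the identity as $\varepsilon\to0$.  So,
for any positive $f$, the unique solution $w=fg_\varepsilon^{-1}$ of
$wg_\varepsilon=f$ is positive once $\varepsilon$ is small.  Every
finite set of objects thus lies in a full subcategory with an initial
object $g_\varepsilon$.  It follows that the nerve is contractible.

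If $n\ne2$, then $E$ is this category of elements.  If $n=2$, then $E$
is the category of objects of $\Mat$ under a fixed object, and so has
an initial object.

Finally, for each $a$ the sets
$\Pos_{\{0,\dots,k\}}(a)=(\mathbb{R}_{>0}^a)^{k+1}$ form a contractible
simplicial set, the nerve of an indiscrete groupoid.  This is
functorial in $a$.  Interchanging colimits, we find
\begin{displaymath}
  |\Mat|\simeq\colim_{a\in\Mat}\ \colim_{k\in\Delta^{\mathrm{op}}}
  \Pos_{\{0,\dots,k\}}(a)\simeq
  \colim_{k\in\Delta^{\mathrm{op}}}\ \colim_{a\in\Mat}
  \Pos_{\{0,\dots,k\}}(a)\simeq\ast .
\end{displaymath}

\subsection{Homotopy invariance of the labels}
\label{sec:Labels}

For a map $w\colon f\to wf$ in $E$, the construction of
\ref{sec:Tensors} gives an affine map $r_w\colon\Delta_{wf}\to\Delta_f$.
On vertices it is given by
\begin{displaymath}
  r_w(j,b)=\sum_m\frac{w(j,m)f(m,b)}{(wf)(j,b)}\,(m,b).
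\end{displaymath}
For a topological space $X$, let $hX$ be the category of pairs $(f,p)$
with $f\in E$ and $p\colon\Delta_f\to X$ continuous.  Its maps are the
$w\colon(f,p)\to(wf,pr_w)$.  Then \emph{homotopic maps $X\to Y$ induce
homotopic maps between the nerves of $hX$ and $hY$.}

\pf
Define a functor $c\colon E\to E$ and, for $0<s<1$, a natural
transformation $e_s\colon c\to1$ by the block matrices
\begin{displaymath}
  c(f)=\begin{pmatrix}f\\f\end{pmatrix},\qquad
  c(w)=\begin{pmatrix}w&0\\0&w\end{pmatrix},\qquad
  e_s=\begin{pmatrix}(1-s)I&sI\end{pmatrix}.
\end{displaymath}
A point of $\Delta_{c(f)}$ is a pair $t=(t_0,t_1)$ of measures on the
support of $f$ whose masses add up to $1$.  Put $\mu(t)=t_0+t_1$, and
let $\tau(t)$ be the mass of $t_1$.  The map $r_{c(w)}$ applies the
linear extension of $r_w$ to both measures, while
$r_{e_s}(t)=((1-s)t,st)$.  Hence
\begin{displaymath}
  \mu r_{c(w)}=r_w\mu,\qquad \tau r_{c(w)}=\tau,\qquad
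  \mu r_{e_s}=1,\qquad \tau r_{e_s}=s.
\end{displaymath}

Let $H\colon X\times[0,1]\to Y$ be a homotopy, which we may take to be
stationary near both ends.  By the first two equations,
\begin{displaymath}
  (f,p)\longmapsto\bigl(c(f),\ t\mapsto H(p\mu t,\tau t)\bigr),
  \qquad w\longmapsto c(w)
\end{displaymath}
is a functor $hX\to hY$.  By the last two, each $e_s$ is a natural
transformation from this functor to $h(H_s)$.  Taking $s$ near $0$ and
near $1$ proves the claim.

\lead
From now on we fix a color set $S$ and apply \S\ref{sec:OneLeg} to the
color set $\N\times S$ and the category
\begin{displaymath}
  D=\Mat\times S.
\end{displaymath}
Here $S$ is viewed as a discrete category, and the duality transposes
matrices.  Sending a matrix to itself with the constant identity label
places $\alpha$, $\beta$ and $\gamma$ under $D$.  As $\Mat$ is
contractible, $\widehat D\simeq S$.  So $\lambda_i$ is the colimit over
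$\Mat$ in the $i$th variable.  Also, restriction $\iota^*$ to the
colors $(1,x)$ is an equivalence from local modules to collections on
$S$, with inverse $\pi^*$.

\subsection{Duplicating the colors}
\label{sec:Dup}

\begin{em}
  \begin{enumerate}
  \item \label{Dupi} For every $P\in\A_S$ and every local $R\in\A_D$,
    restriction is an equivalence
    \begin{displaymath}
      \iota^*\colon\Map_{\A_D}(\pi^*P,R)\longrightarrow
      \Map_{\A_S}(P,\iota^*R).
    \end{displaymath}
  \item \label{Dupii} For every relative simplicial algebra $(P,W)$,
    the map $\delta\colon\pi^*(P,W)\to(P,W)$ is a DK-equivalence.
  \end{enumerate}
\end{em}

\pf
The functor $\pi^*$ preserves geometric realizations, as one checks on
underlying collections.  By \ref{Real} we may therefore assume in (i)
that $P=\Free X$ for a collection $X$.  The inclusion of the generators
induces a map
\begin{displaymath}
  u\colon T\pi^*X\longrightarrow\pi^*\Free X,
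\end{displaymath}
whose underlying map of modules is a sum over graphs $G$
\eqref{sec:Free}.

If $G$ has vertices, its summand in the target is the sum, over the
$S$-colorings of the internal edges, of the spaces $\prod_vX(x_v)$.  In
the source each term is further multiplied by one copy of
$\int^{\Mat}\ast$ for each internal edge.  This coend is the nerve of
the twisted arrow category of $\Mat$, so it is equivalent to $|\Mat|$
and hence contractible.  On the summand of the nodeless edge, $u$ is
the $\lambda$-equivalence $D(y_1^\dagger,y_2)\to\widehat
D(y_1^\dagger,y_2)$.

Thus $Uu$ is a $\lambda$-equivalence.  Its target is local, and its
source has the one-leg property by \ref{OneLegi}.  So \ref{Criti} gives
\begin{displaymath}
  \Map_{\A_D}(\pi^*\Free X,R)\simeq\Map_{\M}(\pi^*X,UR)\simeq
  \Map(X,\iota^*UR)\simeq\Map_{\A_S}(\Free X,\iota^*R).
\end{displaymath}
The composite is restriction to the generators with colors $(1,x)$, so
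it is $\iota^*$.  This proves (i).

For (ii), put $Q=L(P,W)$ and let $R\in\A_{\N\times S}$.  The map
\begin{displaymath}
  \Map(\pi^*Q,R)\longrightarrow\Map(\pi^*(P^c),R)
\end{displaymath}
lies over $\Map(D,R)$.  Both spaces lie over the maps that invert $D$,
because $D$ goes to isomorphisms in any algebra of the form $\pi^*(-)$.
By (i) and \ref{Loci}, the map on each such fiber is the inclusion of
the components that invert the copy of $W$ at the colors $(1,x)$.
Every weak equivalence of $\pi^*(P,W)$ differs from one in that copy by
isomorphisms.  Hence $\pi^*(P^c)\to\pi^*Q$ is a localization at these
weak equivalences.

Now $L\delta$ factors as
\begin{displaymath}
  L\pi^*(P,W)\longrightarrow\pi^*Q\longrightarrow Q.
\end{displaymath}
The first map is a map between two localizations that extends the
levelwise equivalence $(\pi^*P)^c\to\pi^*(P^c)$.  It is therefore a
levelwise equivalence.  The second is surjective on colors and an
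isomorphism on spaces of operations.  This proves (ii).

\subsection{A proof of \ref{lem:Deloc}}
\label{sec:End}

The map $\delta$ was dealt with in \ref{Dupii}.  For the others, fix a
profile $x$ in $S$, a position $i$ and the numbers $a_j$ for $j\ne i$.
Let $E$ be as in \ref{sec:Contr} and put $X=|P(x)|$.  We claim that
each of $\alpha$, $\beta$ and $\gamma$ becomes an equivalence on taking
the colimit over $a_i\in\Mat$.
\begin{itemize}
\item For $\alpha$, the colimit of $F_kP$ is the nerve of
  $h(X^{\Delta^k})$.  The inclusion $X\to X^{\Delta^k}$ of the constant
  maps is a homotopy equivalence, so by \ref{sec:Labels} it induces an
  equivalence on these nerves.  Realizing in $k$ gives the claim.
\item The map $\beta$ is even a levelwise equivalence.  It is the sum,
  over the admissible tensors $f$, of the weak homotopy equivalences
  $P(x)\to\Sing(X^{\Delta_f})$.
\item For $\gamma$, the map on colimits is $|E|\times
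  P(x)\to|\Mat|\times P(x)$.  It is an equivalence by \ref{sec:Contr}.
\end{itemize}

Thus, for every $i$, the functor $\lambda_i$ turns $\alpha$, $\beta$
and $\gamma$ into equivalences.  As $\pi^*P$ is local, it follows that
$FP$, $F_\bullet P$ and $JP$ have the one-leg property and that the
three maps are $\lambda$-equivalences.  Each of them maps the weak
equivalences of its source onto those of its target.  By \ref{Critii}
they are DK-equivalences.  This proves the lemma, and with it
\ref{thm:Main}.

\end{document}
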